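# Rigid membranes and spin slush under arbitrary local dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-spin-flip simulations of an extended spin ice model have revealed a "spin slush", in which frozen and fast spins coexist down to zero temperature. The same behaviour has been conjectured for any local dynamics. We show that the ground states of this model can contain flat membranes, built from chains of ice rule defects, that are rigid whatever their surroundings. Grids of membranes give stationary ensembles with finite fractions of both frozen and fast spins under *every* local dynamics that includes single spin flips. These states are exponentially more numerous than the spin ice states. For single spin flips we also prove coexistence in equilibrium, when the slush point is approached along suitable lines from the spin ice side. All results are analytic.

---

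Glass-forming liquids develop fast and slow regions without any help from quenched disorder. Simple spin models that do the same are scarce, and their behaviour often depends on which moves the spins are allowed to make. Recent examples of slow or heterogeneous relaxation in clean magnets include the arrested dynamics of spin-3/2 ice [1] and the transient heterogeneity caused by monopoles in ordinary spin ice [2].

A particularly economical example is the *spin slush* (SS) of Rau and Gingras [3], an extension of spin ice (SI) with only two-spin Ising interactions. Its ground states include branched clusters of like charges, found independently by Udagawa *et al.* [4]. Annealed simulations with single spin flips showed a few percent of fast spins in a frozen background [3]. Rau and Gingras also constructed mobile clusters for spin exchange, and expected the same behaviour for any local dynamics. This is far from automatic, since larger moves can create, cut and re-root the charge clusters. To our knowledge, neither this expectation nor the coexistence in equilibrium has been established.

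In this article, we prove three results for periodic systems of $N=L^3$ spins.

1. *Rigidity:* SS ground states can contain membranes that survive every move between ground states that flips fewer than $L/2$ spins.
2. *Slush for any local dynamics:* There are sets $\Omega$ of ground states, closed under all such moves, in which finite fractions of frozen and fast spins coexist for every local dynamics that includes single spin flips. One such set is exponentially larger than the whole SI manifold.
3. *Slush in equilibrium:* For single spin flips, the coexistence holds in the full Gibbs ensemble as $T\to0$ along the lines $J'=J/4-\kappa T$, for all $\kappa$ above a fixed constant.

The second result establishes the expectation of Ref. [3] for explicit stationary ensembles. We do not show that these ensembles describe typical annealed states. We end by discussing this and the effect of quantum perturbations.

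## I. Model

Extended spin ice is the pyrochlore Ising model

$$
H=J\sum_{\langle ij\rangle}\sigma_i\sigma_j+J'\Big(\sum_{\langle\langle ij\rangle\rangle}\sigma_i\sigma_j+\sum_{\langle\langle\langle ij\rangle\rangle\rangle_a}\sigma_i\sigma_j\Big), \tag{1}
$$

where the last sum runs over third neighbours that are two nearest-neighbour steps apart. We draw each spin as an arrow on a bond of the diamond lattice, which has $n=N/2$ sites. The charge $Q_u$ of a site is half the difference between its numbers of outgoing and incoming arrows. Up to a constant [3,4],

$$
H=4J'E+(2J-8J')\sum_uQ_u^2,\qquad E\equiv\sum_uQ_u^2-\sum_{\langle uv\rangle}Q_uQ_v . \tag{2}
$$

The SS point is $J'=J/4$, where $H=JE$. Summing over arrows gives $\sum_{u\to v}(Q_u-Q_v)=2\sum_uQ_u^2$, and hence

$$
E=\tfrac12\sum_{u\to v}(Q_u-Q_v)(Q_u-Q_v-1). \tag{3}
$$

Thus $E$ is a non-negative integer, and the ground states are those obeying the *arrow rule*

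$$
u\to v\quad\Longrightarrow\quad Q_u-Q_v\in\{0,1\}. \tag{4}
$$

This is the ground state condition of Ref. [3] in different variables. It implies that opposite charges are never adjacent, and that a bond between unequal charges points from the higher to the lower.

We call a spin *free* if flipping it alone gives another ground state. Isolated free spins were exhibited in Ref. [3], and we use the following one. A positive *dumbbell* consists of two adjacent sites and their six other neighbours. All of its bonds except the central one, including the 18 that leave it, point away from the central pair. One central site then has charge 2 and the other seven sites have charge 1. If the surrounding sites are neutral, Eq. (4) holds for both directions of the central bond, so this spin is free. Reversing all arrows gives a negative dumbbell.

## II. Ground state manifold

We label the diamond sites by integers $(x,y,h)$ with $y\equiv h \pmod 2$. Each site has two *chain bonds*, to $(x\pm1,y,h)$. It also has two *side bonds*, which go to $(x,y\pm1,h+1)$ if $x+h$ is odd and to $(x,y\pm1,h-1)$ if $x+h$ is even. In units of a quarter of the cubic cell, the site sits at $(x+y,\,x-y,\,2h+\epsilon)$, where $\epsilon=(x+h) \bmod 2$. All three coordinates have period $L$, a multiple of four.

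The sites with given $(y,h)$ form a zigzag *chain* along $[110]$. To a chain with $y$ and $h$ even we assign a sign, negative for $y\equiv0$ and positive for $y\equiv2\pmod4$. The *standard arrows* of a positive chain point along $+x$ on its chain bonds and outward on its side bonds, so each of its sites has charge $+1$. For a negative chain they are reversed.

We consider two kinds of membrane, each a prescription of some of the arrows.

1. *Wall:* All chains with a given even $h$ carry their standard arrows. Their signs alternate, and the wall has no net charge or moment.
2. *Sheet:* All chains with a given even $y$ carry their standard arrows, and so have the same sign. We call the adjacent chains, at $y\pm1$, *guards*. For a positive sheet, the chain bonds of the guards point along $-x$. Each guard site receives one side arrow from the sheet and emits the other, so it is neutral. For a negative sheet all arrows are reversed.

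The key property is that one cross-section of a membrane determines all of it.

**Rigidity.** *If a ground state has the arrows of a membrane on all prescribed bonds touching one plane $x=x_0$, then it contains the whole membrane.*

To prove this, suppose that the prescription holds on the bonds touching the plane $x$. We show that it holds for the plane $x-1$.

On a positive chain, the site $u$ in the plane $x-1$ sends an arrow to a site of charge $+1$. By Eq. (4), $Q_u\ge1$. In the same way, the sites of negative chains in this plane have $Q\le-1$.

Next, let $w$ be joined by a side bond to such a site. We claim that $w$ is neutral. For a wall, $w$ is adjacent to both a positive and a negative site, which forces $Q_w=0$. For a positive sheet, $w$ is adjacent to a positive site, so $Q_w\ge0$. It also receives an arrow from the neutral guard site in the plane $x$, so $Q_w\le0$. A negative sheet is treated by reversing all arrows.

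A positive site $u$ thus has two neutral side neighbours. It follows that $Q_u=1$ and that both side bonds point outward. Its bond to the plane $x$ also points outward, so its last bond points inward, as prescribed. A guard site of a positive sheet is neutral and has two known incoming arrows, so its other two point outward, again as prescribed. The negative cases follow by reversal. Iterating around the system completes the proof.

Each spin touches at most two planes of constant $x$. A move of fewer than $L/2$ spins therefore leaves some plane untouched, and if it connects two ground states it preserves every membrane. The move need not be local, and nothing has been assumed about the spins away from the membrane.

Membranes do occur in ground states. Give every even chain its standard arrows and direct each remaining chain uniformly, in either sense. Each site of the remaining chains has one positive and one negative side neighbour and is neutral, so Eq. (4) holds. This layered state contains $L/2$ walls and, for suitable directions, any sheets that are at least four apart.

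### Grids and tubes

To leave room for motion, we keep only the walls at multiples of $H_0$ and the sheets at multiples of $W$. Here $H_0,W\ge4$ are even, and $L$ is a multiple of $2W$ and of $H_0$. The charged chains of this *grid* cut the lattice into tubes running along $x$. Since the charges on these chains are fixed, Eq. (4) does not couple different tubes.

Within one tube, call the arrows touching the plane $x$, together with the parity of $x$, a *slice*. The allowed slices are the vertices of a finite directed graph, independent of $L$. Its edges join consecutive slices that agree on their shared bonds and satisfy Eq. (4) there. The states of the tube are the closed walks of length $L$, and each lies in one strongly connected component of this graph.

Whether a spin is free can be read from four consecutive slices. We call a component *active* if some walk in it displays a free spin, and define

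$$
\Omega=\{\text{ground states containing the grid, with every tube in an active component}\}. \tag{5}
$$

A move that leaves one plane untouched preserves the grid and one slice of each tube. It therefore preserves the component of each tube. Hence $\Omega$ *is closed under all moves of fewer than $L/2$ spins between ground states.*

The walls alone fix a fraction $3/(2H_0)$ of the spins. For $(W,H_0)=(8,4)$ the whole grid fixes 21 of the 32 spins per tube and unit length. Of these, 15 belong to the five charged chains, four are guard chain bonds, and two are further guard side bonds.

### An example

We check that $\Omega$ is not empty for $(W,H_0)=(8,4)$. For each $x$, a zigzag line of side bonds crosses the tube between the negative sheets at $y=0$ and $y=8$. Write its sites as $(x,y)$, with $y=1,\dots,7$. They have $h=2$ for even $y$. For odd $y$ they have $h=1$ or $h=3$, according to whether $x$ is even or odd. Every other site of the tube has both of its side bonds attached to a wall, one incoming and one outgoing.

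Direct these lines away from $y=4$, except for the four bonds from $(3,3)$, $(4,3)$, $(6,5)$ and $(7,5)$ to $y=4$, which are reversed. Then direct the chains as follows.

1. On the chain $y=4$, arrows run both ways from the bond between $x=0$ and $x=1$, and meet at $x=5$.
2. Each of the four chains with $y=3$ or $5$ contains one of the sites $(0,3),(1,3),(0,5),(1,5)$ and one of the sites $(4,3),(3,3),(6,5),(7,5)$. Its arrows run both ways from the former to the latter.
3. The chains $y=2$ and $y=6$ are directed uniformly.

The charged sites in the tube are then the four sites with $x=0,1$ and $y=3,5$, and the sites $(x,4)$ with $x\notin\{3,\dots,7\}$. All are positive, and they receive arrows only from one another. The only double charge is at $(0,4)$ or $(1,4)$, and it is surrounded by single charges. Equation (4) thus holds for both directions of the bond between these two sites, which is a free spin.

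## III. Thermodynamic properties

Free spins have a finite density in $\Omega$, with all of its states weighted equally. To see this, consider an active component with period $d$. All walks between two given slices have the same length modulo $d$, and closed walks through a given slice exist for all large multiples of $d$. There is therefore a length $\ell$ with the following property: any walk of $\ell$ steps can be replaced by one with the same ends and length that displays a free spin in its interior. As there are finitely many components, one $\ell$ serves for all.

Now fix all slices except those in the interior of a window of $\ell$ steps in one tube. The possible fillings are equally likely, and there are at most $2^{(\ell+1)WH_0}$ of them. At least one contains a free spin. Summing over consecutive windows, the mean fraction of free spins is at least

$$
p=\frac{2^{-(\ell+1)WH_0}}{2\ell WH_0}>0 \tag{6}
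$$

for all $L\ge\ell$. This bound is crude, but it is independent of $L$.

The set $\Omega$ can also be large. For $(W,H_0)=(4m+2,4m)$, with $m$ a sufficiently large constant, we show in Appendix B that

$$
|\Omega|\ge e^{cN}Z_{\rm SI} \tag{7}
$$

for some $c>0$, where $Z_{\rm SI}$ is the number of ice states. The grid costs an entropy per spin of order $1/m$, while the charges inside the tubes supply a gain that does not decrease with $m$. Equation (7) also proves that the residual entropy of SS strictly exceeds that of SI, as found numerically in Refs. [3,4].

## IV. Dynamics and spin slush

By a *local dynamics* we mean the following. Each set $F$ of spins, of diameter at most $R$, is selected at a rate $r_F$, with $\sum_{F\ni i}r_F\le K$. It is then flipped with probability $a_F(\sigma)\min(1,e^{-\Delta H/T})$. The factor $a_F\in[0,1]$ depends only on spins within a distance $R$ of $F$, and is unchanged when $F$ is flipped. Single spins have $r_F=a_F=1$. This covers single flips combined with spin exchange, bounded loop moves or any other bounded cluster moves.

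At $T=0$ the ground states split into *sectors* of mutually accessible states. The rates are symmetric, so the uniform distribution on each sector is stationary. The auto-correlation function $A_i(t)=\langle\sigma_i(0)\sigma_i(t)\rangle$ in a sector is the time-averaged quantity measured in Ref. [3].

Let $p_i$ be the probability that spin $i$ is free in the sector. Since the generator $\mathcal L$ is symmetric, $A_i(t)=\int e^{-\lambda t}d\nu(\lambda)$ for a probability measure $\nu$ on $\lambda\geq0$. Its first two moments obey

$$
\int\lambda\,d\nu=-\langle\sigma_i\mathcal L\sigma_i\rangle\ge2p_i,\qquad
\int\lambda^2d\nu=\langle(\mathcal L\sigma_i)^2\rangle\le4K^2 .
$$

Thus $A_i$ is non-negative, non-increasing, and at most $1-2p_it+2K^2t^2$. Evaluating this at $t=p_i/(2K^2)$ gives

$$
A_i(t)\le1-\frac{p_i^2}{2K^2}\qquad\text{for all }t\ge1. \tag{8}
$$

If the average of $p_i$ over spins and sectors is at least $p$, then a mean fraction of at least $p/2$ of the spins has $p_i\ge p/2$. For large $L$, the set $\Omega$ is a union of sectors of any given local dynamics. Combining these facts with Eq. (6) gives our main result.

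**Slush for any local dynamics.** *Take either of the grids above, any local dynamics at $T=0$, and $L$ sufficiently large. In every state of $\Omega$, a fraction at least $f$ of the spins never flips. On average over $\Omega$, a fraction at least $p/2$ of the spins has $A_i(t)\le1-p^2/(8K^2)$ for all $t\ge1$. The constants $f,p>0$ depend neither on $L$ nor on the dynamics, and $f=21/32$ for the $(8,4)$ grid.*

The same inequalities bound the site-averaged auto-correlation function,

$$
f\le\bar A(t)\le1-\frac{p^2}{2K^2}\qquad(t\ge1). \tag{9}
$$

It drops within one sweep and then never falls below $f$. The mobile spins are confined to the tubes, and cannot invade the frozen grid at any range $R$.

This picture persists at low temperature. Starting from any ground state, the probability that a given spin departs from its $T=0$ trajectory before time $t$ is at most

$$
C(1+t)^4e^{-J/T}, \tag{10}
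$$

where $C$ depends only on $R$ and $K$ (Appendix D). The membrane spins thus remain frozen for $t\ll e^{J/4T}$, uniformly in $L$.

### Single spin flips in equilibrium

For single spin flips there is a second freezing mechanism, which needs no membranes. Suppose that the arrow $u\to v$ is free. Applying Eq. (4) before and after the flip gives $Q_u-Q_v=1$, so the flip exchanges the two charges. On the other hand, Eq. (4) makes $Q$ constant on any closed directed loop of arrows. Therefore *every spin on a directed loop is frozen forever*.

Two states with the same charges differ by the reversal of directed loops, so they lie in different sectors. A free spin, being on no such loop, has the same direction in both. The $T=0$ dynamics is thus a closed process for the charges alone, and each sector contains at most one state with given charges.

Now let $T\to0$ at fixed $L$ along the line $J'=J/4-\kappa T$, which ends at the SS point. By Eq. (2), the Gibbs distribution tends to the distribution on the whole SS manifold with weights

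$$
z^{\sum_uQ_u^2}/Z_z,\qquad z=e^{-8\kappa}. \tag{11}
$$

Free flips conserve this weight, so it is uniform on each sector. Since all ice states have unit weight, $Z_z\ge Z_{\rm SI}\ge(3/2)^n$ (Appendix A). The total weight of all charge configurations, each counted once, is at most $(1+2z+2z^4)^n$. Every sector therefore has probability at most $e^{-\delta n}$, where

$$
\delta=\ln\frac{3}{2+4z+4z^4}. \tag{12}
$$

This is positive for $\kappa\ge0.18$.

Let $Z(Q)$ be the number of states with charges $Q$. The same estimate gives $\langle1/Z(Q)\rangle\le e^{-\delta n}$, and Jensen's inequality gives $\langle\ln Z(Q)\rangle\ge\delta n$.

Suppose that a state has $N_\circ$ bonds on directed loops, $d_u$ of them at the site $u$. Only these bonds vary among the states with the same charges. At $u$ they admit at most $\binom{d_u}{\lfloor d_u/2\rfloor}\le6^{d_u/4}$ patterns. Shearer's inequality [5] states that, if each variable is covered twice by a family of subsets, the joint entropy is at most half the sum of the subset entropies. Applied to the bonds at each site, it gives $Z(Q)\le6^{N_\circ/4}$. The mean fraction of frozen spins is thus at least

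$$
f=\frac{2\delta}{\ln6}, \tag{13}
$$

which exceeds 45% for large $\kappa$.

In Appendix C we show that free spins also have a finite density once $\kappa$ exceeds a constant $\kappa_0$, which we take larger than $0.18$. Equation (8) then completes the proof of the following.

**Slush in equilibrium.** *For each $\kappa\ge\kappa_0$, the ensemble (11) has finite mean fractions of frozen and of fast spins under single spin flips, uniformly in large $L$. In particular, Eq. (9) holds with $K=1$, with $f$ given by Eq. (13), and with some $p(\kappa)>0$.*

## V. Discussion

These results have several limits. The ensembles $\Omega$ outnumber the ice states, but they may well be a vanishing fraction of the SS manifold. Their mobile regions are bounded in two directions, and we have not shown them to be finite along the third. The equilibrium argument requires dilute charges and does not reach $\kappa=0$, the case simulated in Ref. [3]. Finally, our bounds on $p$ are far below the few percent seen there. Whether typical states at $\kappa=0$ retain frozen spins under moves of large range remains open.

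Rigidity also constrains quantum spin slush. It was noted in Ref. [3] that a transverse field or exchange, projected into the SS manifold at first order, splits into disconnected blocks. Consider instead any perturbation whose terms each act on at most $k$ spins. At order $q$ in degenerate perturbation theory, it connects only states that differ in at most $qk$ spins. Each membrane, and the space spanned by $\Omega$, is therefore preserved at all orders $q<L/(2k)$. This does not determine which block contains the quantum ground state.

Ergodicity breaking that withstands all moves smaller than the system was introduced by Stephen, Hart and Nandkishore [6], and extended in Refs. [7,8]. Those models are designed around system-spanning loops or membranes that cannot cross. The objects are frozen when densely packed, and can otherwise fluctuate. The membranes found here arise in an existing two-spin Ising model, and a single one is pinned in place by the arrow rule alone. Unlike Ref. [8], we do not obtain energy barriers that diverge with $L$.

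In summary, the spin slush manifold contains membranes that are fixed by any one of their cross-sections. They allow frozen and fast spins to coexist at zero temperature under arbitrary local moves, in a set of states larger than the spin ice manifold. For single spin flips, the conservation of directed loops leads to the same coexistence in equilibrium on approach to the slush point.

## Appendix A: Counting ice states

We use the standard loop representation of ice states; see, e.g., Ref. [9]. At each site, choose one of the three ways of pairing its four bonds. A choice $\pi$ at all sites splits the lattice into $\lambda(\pi)$ closed loops. An ice state is compatible with two pairings per site, namely those that pair incoming with outgoing arrows. Hence

$$
Z_{\rm SI}=2^{-n}\sum_\pi2^{\lambda(\pi)}\ge(3/2)^n. \tag{A1}
$$

Give $\pi$ a probability proportional to $2^{\lambda(\pi)}$. With all other pairings fixed, one pairing at a given site produces two loops through it, and the other two produce one. Each therefore has conditional probability at least $1/4$.

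Let $G$ be a set of bonds that touches $v$ sites and has even degree at each. Let $Z_G$ count the orientations of the *remaining* bonds that are balanced, with equally many incoming and outgoing arrows at every site. At each of the $v$ sites, fix a pairing that pairs the bonds of $G$ among themselves. This event has probability at least $4^{-v}$. Applying the loop representation to the remaining bonds shows that its probability equals $2^{\lambda_G-v}Z_G/Z_{\rm SI}$, where $\lambda_G\le v$ counts the loops in $G$. Thus

$$
Z_G\ge4^{-v}Z_{\rm SI}. \tag{A2}
$$

A *partial state* is an orientation of such a set $G$ that satisfies Eq. (4), with charges computed from $G$ alone, and that includes all four bonds of each charged site. Every balanced orientation of the remaining bonds completes it to a ground state, since those bonds join neutral sites.

We need one finite partial state containing a free spin. Place a positive and a negative dumbbell far apart in the infinite lattice. Every bond lies on one zigzag line along $x$ or $y$. Nine of these lines meet a given dumbbell, each in a single segment, so 18 bond-disjoint half-lines lead from it to infinity.

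Removing finitely many bonds leaves only one infinite component. Any finite cut separating the two dumbbells therefore encloses one of them, and contains at least 18 bonds. By Menger's theorem, 18 bond-disjoint paths join the dumbbells. These paths use each of the bonds leaving either dumbbell exactly once. Directing them from the positive to the negative dumbbell gives a partial state, which we call the *unit*. It touches a fixed number $g$ of sites, has at most $2g$ bonds, and has $\sum_uQ_u^2=22$. A *slot* is a translate of its set of bonds by even amounts in $x$, $y$ and $h$.

## Appendix B: Entropy of wide tubes

Let $(W,H_0)=(4m+2,4m)$ with $m\ge2$, so that successive sheets have opposite signs. We first extend the grid to a partial state by absorbing the flux that the sheets emit.

In one tube, label the chains by $(j,h)$, where $j$ is the distance in $y$ from the positive sheet and $0<h<H_0$. The side bonds between two adjacent chains form a *link*. The links from the guards $(1,h)$ to the chains $(2,h\pm1)$ are already directed away from the sheet. We add the following arrows.

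1. The chains $(2,h)$ with $h=4,8,\dots,H_0-4$ take their standard, negative, arrows.
2. The chains $(2,h)$ with $h=2,6,\dots,H_0-2$ pass their incoming arrows on through both links to $(3,h\pm1)$.
3. Each chain $(3,h)$ with $3\le h\le H_0-3$ now has one incoming and one outgoing link, attached to alternate sites. Each site that receives an arrow sends one to the next site along $+x$.
4. The arrows entering $(3,1)$ and $(3,H_0-1)$ continue along their zigzag lines in the $y$ direction, across the tube.

At the negative sheet we use the mirror image of this construction with all arrows reversed. It absorbs the lines of step 4. Every site touched is now either on a chain with standard arrows, or balanced with degree two or four. We thus have a partial state. It lies within three steps of the membranes, and so touches $O(N/m)$ sites.

For large $m$, the rest of the lattice holds many site-disjoint slots, including at least one in each tube. Fill one slot per tube with the unit, which makes every tube active. The total number $v_0$ of sites touched is still $O(N/m)$. There remain $M\ge c_1N$ slots, with $c_1>0$ independent of $m$.

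Fill any subset of these with units, and complete the state with any balanced orientation. Different subsets give different charges, and all of the resulting states lie in $\Omega$. By Eq. (A2),

$$
|\Omega|\ge4^{-v_0}\left(1+4^{-g}\right)^MZ_{\rm SI}.
$$

This gives Eq. (7) once $m$ is large enough.

## Appendix C: Free spins in equilibrium

Choose $M\ge c_2n$ site-disjoint slots, with $c_2>0$ fixed, and take $z\le1$. Call a slot *open* if all of its sites are neutral and its own bonds are balanced at each of them. Let $O$ be the number of open slots.

For each slot, fix a pairing at its sites that pairs its bonds among themselves. Let $S(\pi)$ count the slots in which $\pi$ agrees with this choice. Each slot agrees with conditional probability at least $4^{-g}$, so the average over pairings obeys

$$
\langle2^{-S}\rangle_\pi\le\left(1-4^{-g}/2\right)^M .
$$

Consider the states whose set of charged sites is $U$, with $|U|=k$. Each is compatible with $2^{n-k}3^k$ choices of $\pi$, if the pairings on $U$ are left arbitrary. Conversely, cutting the loops of $\pi$ at $U$ leaves at most $\lambda(\pi)+2k$ pieces, each with two orientations. For a compatible state and pairing, every agreeing slot that avoids $U$ is open, so $O\ge S-k$. Summing over these states,

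$$
\sum_\sigma2^{-O}\le2^{k-n}3^{-k}\sum_\pi2^{\lambda(\pi)+2k}\,2^{k-S(\pi)}=(16/3)^kZ_{\rm SI}\langle2^{-S}\rangle_\pi .
$$

Their weights are at most $z^k$. Summing over $U$ and using $Z_z\ge Z_{\rm SI}$ gives

$$
\langle2^{-O}\rangle\le(1+16z/3)^n\left(1-4^{-g}/2\right)^M .
$$

Jensen's inequality then yields $\langle O\rangle\ge c_24^{-g}n/4$ for all $z\le3c_24^{-g}/64$. This fixes $\kappa_0$.

Finally, overwrite the arrows of an open slot with those of the unit. The result is a ground state, because all other bonds join sites whose charges are unchanged. This map multiplies the weight by $z^{22}$ and is at most $4^g$-to-one. The mean number of free spins is therefore at least $z^{22}4^{-g}\langle O\rangle$, which is proportional to $N$.

## Appendix D: Finite temperature

We use the usual coupling argument for interacting particle systems [10]. Run the dynamics at temperatures $T$ and $0$ from the same state, with the same selection times and random numbers. Call an update *hot* if the uniform random number in its Metropolis test is below $e^{-J/T}$. Energy changes are integer multiples of $J$, so both processes apply the same local rule at all other updates.

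The two histories of spin $i$ can thus differ before time $t$ only if a hot update is linked to $i$ by a time-ordered sequence of updates, each within a fixed distance of the next. The expected number of such sequences of length $k$, hot or not, is at most $(K't)^k/k!$, where $K'$ depends only on $R$ and $K$.

Sequences with $k>e^2K't$ contribute at most $\sum_{k\ge1}e^{-k}<1$ to the expected number of updates linked to $i$. Shorter sequences stay within a distance $O(t)$ of $i$, where the expected number of updates is $O((1+t)^4)$. Each update is hot with probability $e^{-J/T}$, independently of the selection times. This gives Eq. (10).
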